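\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, mathrsfs, enumerate, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\title[An elementary bound for fields of definition]{An elementary bound for fields of definition in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
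	G. Bresciani proved that an algebraic structure on $\PP^{n}$ with finitely many automorphisms, for instance a dynamical system, has a model over an extension of its field of moduli whose degree is bounded in terms of $n$ alone. We give a short proof of this theorem which uses only the theorems of Sylow and Maschke and Hilbert's Theorem 90, and which yields the explicit bound $((n+1)!)^{2}$. The same argument shows that a rational point of an $n$-dimensional variety with quotient singularities lifts to a resolution after an extension of degree at most $(n!)^{2}$.
\end{abstract}

\maketitle

Throughout, $k$ is a field of characteristic $0$, $K$ is an algebraic closure of $k$, and $\Gamma=\gal(K/k)$. Varieties are assumed to be geometrically integral.

Let $\xi$ be an algebraic structure on $\PP^{n}_{K}$, for example an endomorphism, a closed subscheme or a cycle (the general notion is recalled in \S\ref{sect:struct}). The elements $\sigma\in\Gamma$ which carry $\xi$ to an isomorphic structure form an open subgroup, whose fixed field $k_{\xi}$ is the \emph{field of moduli} of $\xi$. In general $\xi$ has no model over $k_{\xi}$, and one would like to know how large an extension is needed to find one.

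For endomorphisms of $\PP^{1}$ of degree $d\ge 2$, R. Hidalgo showed that a quadratic extension suffices \cite{hidalgo}. For endomorphisms of $\PP^{n}$, over number fields and their completions, J. Doyle and J. Silverman obtained a bound in terms of $n$ and $d$, and asked whether the dependence on $d$ can be removed \cite[Theorem 1, Question 2]{doyle-silverman}. G. Bresciani showed that it can. In fact, he found a single constant $C_{n}$ which is valid over every field of characteristic $0$ and for every structure with finite automorphism group \cite[Theorem 1]{bresciani}; endomorphisms of degree $\ge 2$ satisfy this condition by \cite{levy}. We give a new proof of his theorem, with an explicit constant.

\begin{theorem}\label{thm:main}
	Let $n\ge 0$, and set $C_{n}=((n+1)!)^{2}$. If $\xi$ is an algebraic structure on $\PP^{n}_{K}$ and $\aut(\PP^{n}_{K},\xi)\subset\PGL_{n+1}(K)$ is finite, then $\xi\simeq\eta_{K}$ for some algebraic structure $\eta$ on $\PP^{n}_{k'}$, where $k'$ is an extension of $k_{\xi}$ with $[k':k_{\xi}]\le C_{n}$.
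\end{theorem}

The companion result on singularities \cite[Theorem 2]{bresciani} follows as well.

\begin{theorem}\label{thm:sing}
	Let $\tilde{X}\to X$ be a resolution of a $k$-variety $X$ of dimension $n$ with quotient singularities. Each $x\in X(k)$ is the image of a point of $\tilde{X}(k')$ for some extension $k'/k$ with $[k':k]\le C_{n-1}=(n!)^{2}$.
\end{theorem}

The proof in \cite{bresciani}, which is the only earlier one we know of, is a joint induction on the two theorems. It relies on Jordan's theorem on finite linear groups, refined so as to produce characteristic subgroups, on residual gerbes and the arithmetic of quotient singularities \cite{bv-moduli}, on the correspondence between structures and twisted quotients \cite{bresciani-fmod}, and on the Lang--Nishimura theorem for stacks \cite{bv-valuative}.

Our proof of Theorem~\ref{thm:main} uses none of these. We let the semilinear automorphisms of $\xi$ act on $K^{n+1}$, and we look for a subgroup which fixes a basis and whose image in $\gal(K/k_{\xi})$ has small index. The point is that only the index of the image matters: the subgroup itself may have arbitrarily large index. Passing to normalizers of Sylow subgroups does not change the image, so we may assume that the group of linear automorphisms is nilpotent. For nilpotent groups, linear algebra provides a subspace on which to run an induction.

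Several ideas are borrowed. The reduction to nilpotent groups is the Frattini argument, which T. A. Springer used in the same way in nonabelian Galois cohomology \cite[\S 3]{springer}, see also \cite[Chapter III, \S 2.4]{serre}. Induction through eigenspaces is already the strategy of \cite{bresciani}, semilinear automorphisms are used in \cite{bresciani-fmod}, and the lifting to $\SL_{n+1}$ followed by Schur's lemma and Hilbert's Theorem 90 appears in \cite{doyle-silverman}. The one-dimensional case of Proposition~\ref{prop:basis} is known, in the form that a gerbe with a faithful line bundle is neutral \cite[Lemma 2.3]{bresciani-yang}. Finally, the count of characters in Lemma~\ref{lem:subspace} is a classical device in the theory of solvable linear groups, see \cite{suprunenko}.

\section{Algebraic structures}\label{sect:struct}

Fix a type of structure, and write $S(L)$ for the set of structures of this type on $\PP^{n}_{L}$. All we need to know is that $\PGL_{n+1}(K)\rtimes\Gamma$ acts on $S(K)$, and that the following hold.
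\begin{enumerate}[\upshape (S1)]
	\item The orbits of $\PGL_{n+1}(K)$ are the isomorphism classes, and the stabilizer of $\xi$ in $\PGL_{n+1}(K)$ is $\aut(\PP^{n}_{K},\xi)$.
	\item Every $\xi\in S(K)$ is fixed by an open subgroup of $\Gamma$. If $L/k$ is finite and $\gal(K/L)$ fixes $\xi$, then $\xi$ comes from $S(L)$.
\end{enumerate}
For endomorphisms, subschemes and cycles, these facts are familiar.

They also hold in the generality of \cite{bresciani}. There, a type of structure is a \emph{category of structured spaces} \cite[\S 5.1]{bv-moduli}, that is, a locally finitely presented fppf stack $\cM$ over $k$ with a faithful cartesian functor, the ``underlying space'', to flat, finitely presented algebraic spaces. For a $k$-algebra $R$, let $S(R)$ consist of the objects of $\cM(R)$ equipped with an identification of the underlying space with $\PP^{n}_{R}$, up to isomorphisms which respect the identifications. The group $\PGL_{n+1}(R)$ acts, functorially in $R$, by changing the identification. This gives the action and (S1). By faithfulness, an isomorphism respecting the identifications is unique if it exists, so cocycle conditions are automatic and $S$ is an fppf sheaf. By local finite presentation, $S(K)=\varinjlim S(L)$, where $L$ runs over the finite subextensions of $K/k$. These two facts give (S2). The field of moduli of \cite{bv-moduli} agrees with the one defined above by \cite[Proposition 3.13]{bv-moduli}.

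\section{Bounds for semilinear representations}\label{sect:groups}

In this section, $E$ is a profinite group with a continuous homomorphism $\pi:E\to\Gamma$, not necessarily surjective, whose kernel $G$ is finite.

\begin{definition}
	A \emph{semilinear representation} of $E$ is a finite dimensional $K$-vector space $V$ with an additive action of $E$, such that every vector has open stabilizer and $e(\lambda v)=\pi(e)(\lambda)\,e(v)$ for $e\in E$, $\lambda\in K$, $v\in V$.

	The \emph{degree} of an open subgroup $H\subset E$ is $[\pi(E):\pi(H)]=[E:GH]$.
\end{definition}

An open subgroup $H$ satisfies the same assumptions as $E$, with kernel $H\cap G$, and degrees multiply in towers. If $H$ is the stabilizer of a point $x$ for some action of $E$, then
\begin{equation}\label{eq:orbits}
	\text{the degree of $H$ is the number of $G$-orbits in $Ex$,}
\end{equation}
because $G$ is normal and hence $G\backslash E/H=E/GH$.

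Notice that $G$ acts linearly on $V$, and that every subspace of $V$ has open stabilizer. The tensor powers of $V$ are semilinear representations, and so is $\End_{K}(V)$ under conjugation. An element $e\in E$ maps the $\lambda$-eigenspace of $u\in\End_{K}(V)$ onto the $\pi(e)(\lambda)$-eigenspace of $eue^{-1}$.

We use Hilbert's Theorem 90 in the following standard form.

\begin{lemma}\label{lem:90}
	If $G$ acts trivially on a semilinear representation $V$, then $V$ has a basis of vectors fixed by $E$.
\end{lemma}

\begin{proof}
	The action factors through the closed subgroup $\pi(E)$ of $\Gamma$, say $\pi(E)=\gal(K/F)$. Choose any basis of $V$, and a finite Galois extension $L/F$ such that $\gal(K/L)$ fixes its vectors. The $L$-span of this basis is $V^{\gal(K/L)}$, on which $\gal(L/F)$ acts semilinearly. By Speiser's lemma \cite[Lemma 2.3.8]{gille-szamuely}, an $L$-vector space with such an action has a basis of invariant vectors.
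\end{proof}

The next lemma takes the place of Jordan's theorem.

\begin{lemma}\label{lem:frattini}
	There is an open subgroup $H\subset E$ of degree $1$ with $H\cap G$ nilpotent.
\end{lemma}

\begin{proof}
	Among the open subgroups of degree $1$, choose $H$ with $|H\cap G|$ minimal. Let $P$ be a Sylow subgroup of $H\cap G$. Its normalizer in $H$ is closed of finite index, hence open. By Sylow's theorem, the $H$-conjugates of $P$ form a single orbit under $H\cap G$, so this normalizer has degree $1$ by \eqref{eq:orbits}. By minimality, it contains $H\cap G$. Thus all Sylow subgroups of $H\cap G$ are normal, and $H\cap G$ is nilpotent.
\end{proof}

\begin{lemma}\label{lem:subspace}
	Suppose that $G$ is nilpotent, and let $V$ be a semilinear representation of dimension $N\ge 2$. There is a subspace $0\neq W\subsetneq V$ whose stabilizer has degree at most $N^{2}$.
\end{lemma}

\begin{proof}
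	By \eqref{eq:orbits}, it suffices to find a non-empty, $E$-stable set of non-zero proper subspaces which consists of at most $N^{2}$ orbits under $G$. Let $\End_{G}(V)\subset\End_{K}(V)$ be the space of endomorphisms commuting with $G$.

	\smallskip
	{\bf Case 1: $\End_{G}(V)\neq K$.}
	Since $G$ is normal, $\End_{G}(V)$ is a semilinear representation of $E$, and $G$ acts trivially on it. By Lemma~\ref{lem:90}, it contains a non-scalar element $u$ fixed by $E$. Then $E$ permutes the eigenspaces of $u$, which are proper subspaces and at most $N$ in number.

	\smallskip
	{\bf Case 2: $\End_{G}(V)=K$.}
	By Maschke's theorem, $V$ is an irreducible representation of $G$. The image of $G$ in $\PGL(V)$ is nilpotent, and it is non-trivial since $N\ge 2$; hence its center $Z$ is non-trivial. For each $z\in Z$ choose a lifting $u_{z}\in\GL(V)$. Conjugation by $E$ preserves the image of $G$, hence $Z$, so the set of all eigenspaces of all the $u_{z}$ with $z\neq 1$ is $E$-stable. Let us count its $G$-orbits.

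	Since $z$ is central, there is a character $\chi_{z}:G\to K^{*}$ such that
	\[gu_{z}g^{-1}=\chi_{z}(g)\,u_{z}\qquad\text{for all }g\in G.\]
	In particular, $G$ permutes the eigenspaces of $u_{z}$. It does so transitively, because the sum of the eigenspaces in one orbit is $G$-stable, hence equal to $V$. So there are at most $|Z|-1$ orbits.

	If $\chi_{z}=\chi_{z'}$, then $u_{z}^{-1}u_{z'}\in\End_{G}(V)=K$, and $z=z'$. The $u_{z}$ are therefore eigenvectors for the action of $G$ on $\End_{K}(V)$ with pairwise distinct characters. It follows that they are linearly independent, and $|Z|\le\dim\End_{K}(V)=N^{2}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:sing}}\label{sect:main}

Each of the two theorems follows directly from the next statement.

\begin{proposition}\label{prop:basis}
	Let $E$ and $G$ be as in \S\ref{sect:groups}, and let $V$ be a semilinear representation of $E$ of dimension $N$. Some open subgroup $H\subset E$ of degree at most $(N!)^{2}$ fixes every vector of a basis of $V$.
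\end{proposition}

\begin{proof}
	We argue by induction on $N$; there is nothing to prove for $N=0$.

	Suppose $N=1$. The image of $G$ in $\GL(V)=K^{*}$ is the group $\mu_{m}$ of $m$-th roots of unity for some $m$, so $G$ acts trivially on the line $V^{\otimes m}$. By Lemma~\ref{lem:90}, $E$ fixes a non-zero vector of this line, which we can write as $v^{\otimes m}$ because $K$ is algebraically closed. Then $Ev\subset\mu_{m}v=Gv$, so the stabilizer of $v$ has degree $1$ by \eqref{eq:orbits}.

	Suppose $N\ge 2$. Applying Lemma~\ref{lem:frattini} and then Lemma~\ref{lem:subspace}, we find an open subgroup $E_{1}\subset E$ of degree at most $N^{2}$ which stabilizes a subspace $W$ of dimension $a$, with $0<a<N$. Apply the inductive hypothesis to the action of $E_{1}$ on $W$, obtaining $E_{2}\subset E_{1}$, and then to the action of $E_{2}$ on $V/W$, obtaining $H\subset E_{2}$. Since $N\le\binom{N}{a}$, the degree of $H$ in $E$ is at most
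	\[\bigl(N\cdot a!\cdot (N-a)!\bigr)^{2}\le (N!)^{2}.\]
	An element of $H\cap G$ acts trivially on $W$ and on $V/W$. Its action on $V$ is thus unipotent and of finite order, hence trivial, as the characteristic is $0$. By Lemma~\ref{lem:90}, $V$ has a basis of vectors fixed by $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	The group $\GL_{n+1}(K)\rtimes\Gamma$ acts on $S(K)$, and it acts semilinearly on $V=K^{n+1}$. Give it the product topology, with $\GL_{n+1}(K)$ discrete; stabilizers of vectors are then open. Let $E$ be the stabilizer of $\xi$ in the subgroup $\SL_{n+1}(K)\rtimes\Gamma$, and let $\pi:E\to\Gamma$ be the projection.

	The map $\SL_{n+1}(K)\to\PGL_{n+1}(K)$ is surjective with finite kernel. By (S1), it follows that $G=\ker\pi$ is finite and that $\pi(E)=\gal(K/k_{\xi})$. By (S2), $E$ contains an open subgroup of $\Gamma$. This subgroup has finite index in $E$ because $G$ is finite, so $E$ is profinite.

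	Let $H\subset E$ be given by Proposition~\ref{prop:basis}. Then $\pi(H)=\gal(K/k')$ with $[k':k_{\xi}]\le C_{n}$, and $H$ fixes the columns of some matrix $b\in\GL_{n+1}(K)$. Given $\sigma\in\gal(K/k')$, choose $h\in H$ with $\pi(h)=\sigma$. The map $b^{-1}hb$ is $\sigma$-semilinear and fixes the standard basis, hence $b^{-1}hb=\sigma$. Therefore
	\[\sigma(b^{-1}\xi)=b^{-1}h\xi=b^{-1}\xi.\]
	By (S2), the structure $b^{-1}\xi\simeq\xi$ comes from a structure $\eta$ on $\PP^{n}_{k'}$.
\end{proof}

For Theorem~\ref{thm:sing}, and only there, we need the following facts from \cite[\S 6, in particular Corollary 6.4 and Proposition 6.5]{bv-moduli}. The variety $X$ is the coarse space of a canonical smooth stack $\hat{X}$, and the reduced fiber of $\hat{X}$ over $x$ is a finite gerbe $\cG$ over $k$. The normal bundle $\cN$ of $\cG$ in $\hat{X}$ has rank $n$, and the automorphism group of a geometric point of $\cG$ acts faithfully on the fiber of $\cN$. For a finite extension $k'/k$, the point $x$ lifts to $\tilde{X}(k')$ if and only if $\cG(k')\neq\emptyset$.

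\begin{proof}[Proof of Theorem~\ref{thm:sing}]
	A point $s:\spec K\to\cG$ is a universal covering of $\cG$. Its Galois group $E=\pi_{1}(\cG,s)$ is an extension of $\Gamma$ by the finite group $G=\aut(s)$, and $V=s^{*}\cN$ is a semilinear representation of $E$ of dimension $n$. Let $H$ be given by Proposition~\ref{prop:basis}. Since $G$ acts faithfully on $V$, we have $H\cap G=1$, so $H$ maps isomorphically onto $\gal(K/k')$ for some $k'$ with $[k':k]\le (n!)^{2}$. The covering of $\cG$ corresponding to $H$ is then a morphism $\spec k'\to\cG$.
\end{proof}

\begin{remark}\label{rmk:constant}
	The constants of \cite{bresciani} satisfy $C_{n}\ge (n+1)C_{n-1}^{2}$, so they grow at least doubly exponentially. Ours are much smaller, but we chose them for simplicity and they are not optimal. A slightly finer count gives $3^{n}(n+1)!$ in place of $C_{n}$, as follows.

	We claim that in Lemma~\ref{lem:subspace} the degree can be made at most $3\binom{N}{a}$, where $a=\dim W$. In Case 1 this is clear. In Case 2, fix a prime $p$ dividing $|Z|$ and use only the elements $z$ of order $p$. The $p-1$ non-trivial powers of such a $z$ have the same eigenspaces, so there are at most $(N^{2}-1)/(p-1)$ orbits. If $W$ is an eigenspace of $u_{z}$, then $u_{z}$ has exactly $N/a$ eigenspaces, and $2\le N/a\le p$ because $u_{z}^{p}$ is scalar and $u_{z}$ is not. If $a=1$, then $p\ge N$ and there are at most $N+1$ orbits. Otherwise $2\le a\le N/2$, and $N^{2}-1\le 3\binom{N}{2}\le 3\binom{N}{a}$. This proves the claim. The induction in Proposition~\ref{prop:basis} now gives the bound $3^{N-1}N!$ for $N\ge 1$, since
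	\[3\binom{N}{a}\cdot 3^{a-1}a!\cdot 3^{N-a-1}(N-a)!=3^{N-1}N!.\]
\end{remark}

\end{document}
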